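\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Move}{\textsc{Move}}

\title{Polylogarithmic Approximation for Robust Matroid Intersection\\
under Discrete and Semidefinite Uncertainty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study robust matroid intersection: given two matroids and $k$ nonnegative cost functions (scenarios), choose a common base whose largest cost is as small as possible. Special cases include robust $s$-$t$ path, bipartite perfect matching and arborescence. For paths and matchings, the published polylogarithmic approximations need quasi-polynomial time. For two arbitrary matroids we know of no ratio better than the trivial $k$.

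Our main result is a deterministic polynomial-time $O(\log^2 k)$-approximation for arbitrary matroids. The exponent $2$ is optimal under a standard assumption. The algorithm can also respect, with no violation, a budget on an additional nominal cost given in unary. We then pass from a finite list of scenarios to a continuum. Each element carries a positive semidefinite $d\times d$ matrix, and the objective is the largest eigenvalue of the sum. Here we obtain an $O(\log^4 d)$-approximation, using a matrix weight update that is monotone in the semidefinite order. Finally, we show that the next problem up, matroid parity, requires exponentially many queries for any ratio $o(k)$, even given an oracle that solves the nominal problem.
\end{abstract}

\section{Introduction}

Costs in an optimization problem are often unknown at the time a solution must be fixed. Robust optimization describes the uncertainty by a set of scenarios and asks for the solution with the best worst case. The same model describes a public decision among agents who disagree about costs. With $k$ scenarios, minimizing the sum of the cost functions gives a $k$-approximation whenever the nominal problem is tractable. The basic question is for which problems, and for which sets of scenarios, one can do exponentially better.

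For a single matroid the answer is known. Dependent rounding gives the ratio $O(\log k/\log\log k)$~\cite{CVZ10}, and it extends to matrix-valued costs~\cite{HO14}. Two matroids behave very differently. Already for $s$-$t$ paths the natural linear program has gap $\Omega(\sqrt n)$~\cite{KZ18}. Li, Xu and Zhang~\cite{LXZ} bypassed this gap and obtained an $O(\log n\log k)$-approximation for paths in quasi-polynomial time. They asked whether polynomial time suffices, and whether a polylogarithmic ratio is possible for perfect matching. Bamas, Li and Rohwedder~\cite{BLR} reached bipartite perfect matching. For every $\epsilon>0$ they achieve the ratio $O(n^{\epsilon}\epsilon^{-2}\log^3(nk))$ in time $n^{O(1/\epsilon)}\mathrm{poly}(k)$, so a polylogarithmic ratio again costs quasi-polynomial time. On the negative side, Carlson, Makarychev and Mosenzon~\cite{CMM} proved that robust path on instances of size $S$ is hard to approximate within $\Omega(\log^2 S/(\log\log S)^4)$, unless $\mathrm{NP}\subseteq\bigcap_{\delta>0}\mathrm{DTIME}(2^{n^\delta})$.

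\subsection{Our Contributions}

We show that a polylogarithmic ratio in polynomial time is available for every matroid intersection problem. It survives both a hard budget and the passage to infinitely many scenarios. We first define the problem and then list the results.

\paragraph{The Robust Matroid Intersection Problem.}
We are given two matroids of equal rank on a set $E$ of $n$ elements, through independence oracles. We are also given a \emph{nominal cost} $c_0:E\to\mathbb Z\cap[-W,W]$ with $W\ge1$, and a budget $\tau\in\mathbb Z$. A common base $B$ is \emph{feasible} if $c_0(B)\le\tau$. Taking $c_0=0$ and $\tau=0$ removes this constraint. We consider two objectives over feasible bases.
\begin{itemize}
\item \emph{Discrete uncertainty.} There are $k\ge2$ cost functions $c_i:E\to\mathbb Q_{\ge0}$, and we minimize $\max_{i\in[k]}c_i(B)$.
\item \emph{Semidefinite uncertainty.} Each element has a rational positive semidefinite $d\times d$ matrix $L_e$, its \emph{load}, where $d\ge2$. Every unit vector $z$ is a scenario with costs $z^\top L_ez$. Thus we minimize the largest eigenvalue of $L(B):=\sum_{e\in B}L_e$.
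\end{itemize}
The first objective is the diagonal case of the second, with $d=k$.

\paragraph{Main Result 1 (Theorem~\ref{thm:discrete}).}
Under discrete uncertainty, a deterministic algorithm finds a feasible common base of value $O(\log^2k)\cdot\opt$ in time polynomial in the input size and $W$.

\medskip
The ratio does not depend on $n$. By~\cite{CMM}, it is optimal up to doubly logarithmic factors in the input size. The theorem covers paths and bipartite perfect matchings, so it answers the first question of~\cite{LXZ} and the bipartite case of the second. It also covers arborescences, packings of arborescences, and spanning trees with prescribed color counts. For example, with polynomially bounded costs, it finds an arborescence that costs no more than the cheapest one obeying given out-degree bounds, and exceeds those bounds by a factor $O(\log^2n)$.

The algorithm is a local search. It encodes the possible exchanges at the current base as paths in an acyclic graph, finds one path of small robust cost, and solves a nominal problem on the elements of that path.

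\paragraph{Main Result 2 (Theorems~\ref{thm:sdp} and~\ref{thm:sdp-path}).}
Under semidefinite uncertainty, the same guarantee holds with ratio $O(\log^4d)$. For $s$-$t$ paths without a budget, the ratio is $O(\log^3d)$.

\medskip
We know of no earlier polylogarithmic ratio in this model beyond a single matroid. Discretizing the sphere would create $2^{\Omega(d)}$ scenarios. Matrix multiplicative weights do not fit our path search either. The search needs weights that only grow, and the matrix exponential is not monotone in the semidefinite order. We design an update that is monotone and still controls the largest eigenvalue.

\paragraph{Main Result 3 (Theorem~\ref{thm:parity}).}
For robust matroid parity, any ratio below $\lfloor k/11\rfloor$ requires $2^{\Omega(k)}$ queries. This holds even if a query may ask for a minimum-weight parity base under arbitrary weights.

\medskip
Hence an algorithm for the nominal problem does not by itself give anything much better than the trivial ratio.

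\paragraph{Scope.}
We do not resolve robust perfect matching in non-bipartite graphs. Also, the budget is met exactly only in time polynomial in $W$. For nonnegative nominal costs in binary, we exceed it by a factor $1+\epsilon$.

\subsection{Other Related Works}

\paragraph{Searching with Histories.}
Submodular orienteering long had a polylogarithmic ratio only in quasi-polynomial time~\cite{CP05}. Rohwedder~\cite{Roh} obtained a subpolynomial ratio in polynomial time. Hajiaghayi and Yun~\cite{HY} introduced exchanges of search histories for Group Steiner Tree. Belgi and Nutov~\cite{BN} turned these into a general search lemma and derived a logarithmic ratio for orienteering. Their lemma is the one non-classical result that our proofs use. Section~\ref{sec:path} adapts their charging argument from collecting rewards to paying prices, and the credit for that argument is theirs.

\paragraph{Matroid Intersection with Further Objectives.}
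Dependent rounding for two matroids~\cite{CVZ11} handles many budgets but returns a common independent set that need not be a base. Chekuri, Rohwedder, Singer, Vondr\'ak and Zenklusen~\cite{CRSVZ} reduce submodular maximization over common bases to orienteering. That reduction, and the use of robust augmenting paths in~\cite{BLR}, are the closest precedents for Section~\ref{sec:mi}.

\paragraph{Vector and Matrix Costs.}
Makarychev, Ovsiankin and Tani~\cite{MOT} study paths under $\ell_p$ norms, and Taziki and Vakilian~\cite{TV} study robust connectivity augmentation. Exponential potentials are classical in online routing~\cite{AAFPW}. Resolvent potentials for sums of matrices are familiar from~\cite{BSS}.

\subsection{Roadmap}

Section~\ref{sec:path} develops the path search, which also serves as a warm-up. Section~\ref{sec:mi} presents the local search and proves Main Result~1. Section~\ref{sec:sdp} treats semidefinite uncertainty, and Section~\ref{sec:parity} proves the lower bound.

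\section{Paths under Growing Weights}
\label{sec:path}

In this section we find a path whose cost is small against given exponential weights. Its precise form below is what the local search needs.

\begin{theorem}
\label{thm:path}
There is a rational $\theta\le1/400$ with $1/\theta=O(\log k)$ for which the following holds. Suppose a directed graph with arc costs $c_1,\dots,c_k\ge0$ has an $s$-$t$ path of cost at most $1$ in every scenario. Given positive rationals $X_1,\dots,X_k$, we can find in polynomial time an $s$-$t$ path $P$ with
\[
\sum_{i\in[k]}X_i\bigl(e^{\theta c_i(P)}-1\bigr)\le\frac1{24}\sum_{i\in[k]}X_i .
\]
\end{theorem}

Taking all $X_i=1$ gives $c_i(P)\le(\ln k)/\theta=O(\log^2k)$. We describe the search for matrix loads, so that Section~\ref{sec:sdp} can reuse it.

\subsection{Basic Concepts}

For symmetric matrices, write $\ip YL:=\tr(YL)$, and write $L\preceq L'$ if $L'-L$ is positive semidefinite. We often use that $0\le\ip YL\le\tr Y$ whenever $Y\succeq0$ and $0\preceq L\preceq I$.

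Consider words over an alphabet of size $m$. A \emph{rule} declares the empty word legal and lists, for each legal word $w$, the letters $z$ for which $wz$ is legal. For words of equal length, $\dist(w,w')$ is that length minus the length of their longest common prefix.

\begin{lemma}[{\cite[Lemma 6]{BN}}]
\label{lem:history}
Let $N\ge2$ be a power of two. In time polynomial in $m$, $N$ and the time to evaluate the rule, one can construct a layered graph of states with the following properties.
\begin{enumerate}
\item A state in layer $j$, for $0\le j\le N$, stores a legal word of length $j$. The initial state stores the empty word.
\item A state in a layer $j<N$ that stores $w$ has exactly one transition for each legal next letter $z$. Its target lies in layer $j+1$ and stores a word $w'$ ending in $z$.
\item Along every path from the initial state, the sum of $1+\dist(wz,w')$ over its transitions is at most $\Lambda N$. Here $\Lambda=O(\log N)$ is known and independent of $m$.
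\end{enumerate}
\end{lemma}

We take $\Lambda$ to be a positive integer. Let $N$ be the least power of two that is at least the dimension $d$. Given an initial weight matrix $Y_0\succ0$, put
\[
T:=\tr Y_0,\qquad \eta:=\frac1{200\Lambda},\qquad u:=\frac T{48N}.
\]

\begin{definition}[Weight Update]
\label{def:update}
A \emph{weight update} $U$ takes matrices $Y\succeq Y_0$ and $L\succeq0$ with $\tr Y\le2T$ and $\eta\ip YL\le u$. It returns a matrix $U(Y,L)\succeq Y$ of trace at most $\tr Y+u$. We require that $N$ consecutive updates take polynomial time. If $Y_0$ and all loads are diagonal, $U$ need only map diagonal inputs to diagonal outputs.
\end{definition}

\subsection{Algorithm}

Let each arc $a$ have a load $L_a\succeq0$, and suppose some $s$-$t$ path $P^*$ has $L(P^*)\preceq I$. We may assume $s\ne t$. Delete the arcs with $L_a\not\preceq I$. Replace each remaining arc by a path of $N$ arcs of load $L_a/N$. The alphabet is the vertex set of the resulting graph.

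Each legal word $w$ determines a walk $P(w)$ from $s$ and a weight matrix $Y(w)$. The empty word has the trivial walk and weight $Y_0$. The \emph{price} of a set of arcs $Q$ under $w$ is
\[
\pi_w(Q):=\eta\ip{Y(w)}{L(Q)}.
\]
Given $w$ of length less than $N$ and a vertex $z$, let $Q$ be a path of least price from the end of $P(w)$ to $z$, with ties broken in a fixed way. The letter $z$ is legal if $Q$ exists and $\pi_w(Q)\le u$. In that case $P(wz)$ is $P(w)$ followed by $Q$, and $Y(wz):=U(Y(w),L(Q))$.

A legal word has length at most $N$, so $\tr Y(w)\le T+Nu\le2T$ and every update is defined. The rule is evaluated in polynomial time by replaying $w$. The algorithm builds the graph of Lemma~\ref{lem:history} and returns $P(w)$ for any stored word $w$ ending in $t$.

\subsection{Analysis}

\begin{lemma}
\label{lem:search}
The algorithm returns an $s$-$t$ walk $P$. Its load can be written as $L(P)=L_1+\dots+L_h$ with $h\le N$ and all $L_j\succeq0$, such that $\eta\ip{Y_{j-1}}{L_j}\le u$ for the sequence $Y_j:=U(Y_{j-1},L_j)$.
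\end{lemma}

\begin{proof}
Every legal word provides such a decomposition. It remains to show that some stored word ends in $t$. Suppose none does.

We use two bounds. First, every arc has price at most $2\eta T/N\le u/2$ under every legal word. Second, let $F$ be a subpath of $P^*$ and let $vz$ be legal. The matrix $Y(vz)-Y(v)$ is positive semidefinite with trace at most $u$, and $L(F)\preceq I$. Hence
\begin{equation}
\label{eq:lip}
0\le\pi_{vz}(F)-\pi_v(F)\le\eta u .
\end{equation}

We follow $P^*$ through the layered graph. Suppose the current state lies in a layer below $N$ and stores $w$, where $P(w)$ ends on $P^*$. Let $F$ be the rest of $P^*$. Let $Q$ be the longest prefix of $F$ with $\pi_w(Q)\le u$, and let $z$ be its last vertex. Then $z$ is a legal letter, and its transition leads to a word $w'$ ending in $z$. By assumption $z\ne t$. So $Q\ne F$, and the first bound gives $\pi_w(Q)>u/2$.

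Put $F':=F\setminus Q$. We can pass from $w$ to $w'$ by appending $z$, deleting $\dist(wz,w')$ letters, and appending that many letters. All intermediate words are legal. By~\eqref{eq:lip}, a deletion does not raise the price of $F'$, and an appended letter raises it by at most $\eta u$. Therefore
\[
\pi_{w'}(F')\le\pi_w(F)-\frac u2+\eta u\bigl(1+\dist(wz,w')\bigr).
\]
The initial price of $P^*$ is at most $\eta T$. After $N$ transitions, the price of the remaining part is at most
\[
\eta T-\frac{Nu}2+\eta u\Lambda N\le\frac T{200}-\frac T{96}+\frac T{9600}<0,
\]
which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
Use diagonal loads and put $\theta:=\eta/2$. Let $X:=\sum_iX_i$, and let $Y_0$ have diagonal entries $X_i+X/k$, so that $T=2X$. Take $U(Y,L):=Y(I+\eta L)$. This raises the trace by exactly $\eta\ip YL$, so it is a weight update.

In every update $\eta L_{ii}\le u/Y_{ii}\le uk/X\le1$, and hence $e^{\theta L_{ii}}\le1+\eta L_{ii}$. For the walk of Lemma~\ref{lem:search} we obtain
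\[
\sum_i(Y_0)_{ii}\bigl(e^{\theta c_i(P)}-1\bigr)\le\tr Y_h-\tr Y_0\le Nu=\frac X{24}.
\]
Finally, $(Y_0)_{ii}\ge X_i$, and removing cycles from the walk raises no cost.
\end{proof}

\section{Matroid Intersection}
\label{sec:mi}

This section proves our first main result.

\begin{theorem}
\label{thm:discrete}
For robust matroid intersection with $k$ scenarios, a deterministic algorithm returns a common base $B$ with $c_0(B)\le\tau$ and $\max_ic_i(B)\le O(\log^2k)\cdot\opt$. It runs in time polynomial in the input size and $W$.
\end{theorem}

If $c_0\ge0$ is given in binary and $\tau>0$, delete the elements with $c_0(e)>\tau$. Then use the cost $\lfloor nc_0(e)/(\epsilon\tau)\rfloor$ and the budget $\lfloor n/\epsilon\rfloor$. Feasible bases remain feasible, and the output has nominal cost at most $(1+\epsilon)\tau$.

\paragraph{Algorithmic Framework.}
The difference between the current base and an optimal one splits into cycles of an exchange graph. We search for a family of closed walks that is as good as these cycles in three respects: the change in nominal cost, the gain from removed elements, and the load of added elements. The first two are recorded in the vertices of an acyclic graph, and the path search controls the third. The family we find need not be a valid exchange. It does, however, certify that a better base exists on a small set of elements, and there a linear objective bounds the change in our potential. Sections~\ref{sec:mi-basic}--\ref{sec:mi-alg} treat an abstract potential and apply to both models of uncertainty.

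\subsection{Basic Concepts}
\label{sec:mi-basic}

\paragraph{Normalization.}
We assume a feasible base exists, which a nominal computation decides. If $\opt=0$, we solve the nominal problem on the elements of zero load. Otherwise $\opt\in[\lambda/d,\,n\lambda]$, where $\lambda$ is the largest trace of a load in an optimal base. So one of the numbers $2^j\tr L_e$, with $e\in E$ and $|j|\le\log_2(nd)+1$, lies in $[\opt,2\opt]$. We try all positive such guesses. We abandon a run that fails or exceeds the iteration bounds below, and keep the smallest guess whose output meets the claimed guarantee.

After scaling, we may therefore fix a common base $B^*$ with
\[
c_0(B^*)\le\tau\qquad\text{and}\qquad L(B^*)\preceq I .
\]
We delete all elements with $L_e\not\preceq I$.

\paragraph{The Exchange Graph.}
For a common base $B$, the graph $D(B)$ has vertex set $E$. For $e\in B$ and $f\notin B$, it has the arc $(e,f)$ if $B-e+f$ is a base of the first matroid. It has the arc $(f,e)$ if $B-e+f$ is a base of the second. Given weights $\omega:E\to\mathbb Q$, the \emph{length} of $f\notin B$ is $\omega(f)$ and the length of $e\in B$ is $-\omega(e)$.

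\begin{lemma}[{\cite[Corollary 39.12a and Theorem 41.5]{Sch}}]
\label{lem:exchange}
Let $B$ be a common base.
\begin{enumerate}
\item For any common base $B'$, the symmetric difference $B\triangle B'$ can be partitioned into directed cycles of $D(B)$.
\item $B$ is a common base of minimum $\omega$-weight if and only if $D(B)$ has no directed cycle of negative length.
\end{enumerate}
\end{lemma}

A common base of minimum weight can be computed in polynomial time~\cite[Chapter 41]{Sch}. The next definition collects what we need from a potential function.

\begin{definition}[Admissible Potential]
\label{def:potential}
A polynomial-time computable function $\Phi:2^E\to\mathbb Q_{\ge1}$ is \emph{admissible with threshold $K\ge1$} if, for every common base $B$, we can compute in polynomial time \emph{gains} $g:B\to[0,\Phi(B)]$ with the following properties.
\begin{itemize}
\item[(P1)] $g(B\setminus B^*)\ge\Phi(B)/8-K$.
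\item[(P2)] Let $H$ be an acyclic graph in which some arcs carry a label from $E\setminus B$, with at most $n$ labels on any path. Suppose some $s$-$t$ path carries each element of $B^*\setminus B$ once and no other label. Then in polynomial time we can find an $s$-$t$ path, with labels $f_1,\dots,f_h$ (possibly repeated), and a \emph{charge} $p(f)\ge0$ for each of these elements, such that $\sum_{j=1}^hp(f_j)\le\Phi(B)/24$ and
\begin{equation}
\label{eq:linear}
\Phi\bigl((B\setminus R)\cup A\bigr)\le\Phi(B)-g(R)+p(A)
\end{equation}
for all $R\subseteq B$ and $A\subseteq\{f_1,\dots,f_h\}$.
\end{itemize}
\end{definition}

\subsection{Move Construction}

\begin{lemma}
\label{lem:move}
Let $\Phi$ be admissible with threshold $K$. Let $B$ be a common base and let $\mu\ge0$. Suppose that
\[
\Delta:=\frac{\Phi(B)}{24}-K+\mu\bigl(c_0(B)-\tau\bigr)>0 .
\]
In time polynomial in the input size and $W$, we can find a common base $B'=\Move(B,\mu)$ with
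\[
\Phi(B')+\mu c_0(B')\le\Phi(B)+\mu c_0(B)-\frac\Delta n
\qquad\text{and}\qquad
\Phi(B')\le\frac{25}{24}\Phi(B).
\]
\end{lemma}

\begin{proof}
Write $\Phi:=\Phi(B)$, and round the gains to $\gamma(e):=\lfloor24n\,g(e)/\Phi\rfloor\le24n$.

\emph{The graph $H$.} Its paths will describe families of closed walks in $D(B)$ with at most $n$ visits in total. Apart from a sink $t$, its vertices are tuples $(j,r,v,x,y)$. Here $j\in\{0,\dots,n\}$ counts visits, while $x\in[-nW,nW]$ and $y\in[0,24n^2]$ are integer counters. Either $r$ and $v$ are the first and the current element of an unfinished walk, or $r=v=\bot$. The source is $s=(0,\bot,\bot,0,0)$. There are four kinds of arcs.
\begin{itemize}
\item If $r=\bot$, we may \emph{visit} any element $v'$ and set $r=v=v'$.
\item If $r\ne\bot$ and $(v,v')$ is an arc of $D(B)$, we may \emph{visit} $v'$ and set $v=v'$.
\item If $r\ne\bot$ and $(v,r)$ is an arc of $D(B)$, we may close the walk and set $r=v=\bot$.
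\item If $r=\bot$, $x\le\tau-c_0(B)$ and $y\ge2n-24nK/\Phi$, we may go to $t$.
\end{itemize}
Each visit increases $j$ by one. A visit to $f\notin B$ adds $c_0(f)$ to $x$, and its arc has label $f$. A visit to $e\in B$ subtracts $c_0(e)$ from $x$ and adds $\gamma(e)$ to $y$. The graph is acyclic and has size polynomial in $n$ and $W$.

By Lemma~\ref{lem:exchange}, $B\triangle B^*$ splits into cycles. Traversing them gives $x=c_0(B^*)-c_0(B)\le\tau-c_0(B)$. By (P1), it also gives
\[
y\ge\frac{24n}\Phi\Bigl(\frac\Phi8-K\Bigr)-n=2n-\frac{24nK}\Phi .
\]
So $H$ has the path required in (P2). Apply (P2), and let $F:=\{f_1,\dots,f_h\}$.

\emph{The new base.} Define $\omega(e):=g(e)+\mu c_0(e)$ for $e\in B$, and $\omega(f):=p(f)+\mu c_0(f)$ for $f\in F$. Let $B'$ be a common base of minimum $\omega$-weight inside $B\cup F$.

The path we found describes closed walks in the subgraph of $D(B)$ induced by $B\cup F$. This subgraph is the exchange graph of the two matroids restricted to $B\cup F$. Counted with multiplicity, the walks have total gain at least $y\Phi/(24n)\ge\Phi/12-K$ and total charge at most $\Phi/24$. Their total length is therefore at most
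\[
\frac\Phi{24}-\Bigl(\frac\Phi{12}-K\Bigr)+\mu\bigl(\tau-c_0(B)\bigr)=-\Delta .
\]
The walks alternate between $B$ and $F$, so they make at most $n/2$ visits to $F$. Raise the weight of every element of $F$ by $\Delta/n$. The total length remains negative, so some cycle is negative. By Lemma~\ref{lem:exchange}, some common base inside $B\cup F$ is lighter than $B$ under the raised weights. That base contains an element of $F$, so its original weight is less than $\omega(B)-\Delta/n$. Hence $\omega(B')\le\omega(B)-\Delta/n$.

Now apply~\eqref{eq:linear} with $R=B\setminus B'$ and $A=B'\setminus B$. It gives
\[
\Phi(B')+\mu c_0(B')-\Phi-\mu c_0(B)\le\omega(B')-\omega(B)\le-\Delta/n ,
\]
and also $\Phi(B')\le\Phi+p(F)\le25\Phi/24$.
\end{proof}

\subsection{Algorithm and Analysis}
\label{sec:mi-alg}

Algorithm~\ref{alg:main} first makes the potential small. It then removes the excess over the budget in phases. The multiplier of each phase is chosen so that the whole excess is worth only $4K$ units of potential. This is what keeps $n$ and $W$ out of the ratio.

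\begin{algorithm}[htb]
\caption{Local Search for Robust Matroid Intersection}
\label{alg:main}
\begin{algorithmic}[1]
\State $B\gets$ any common base.
\While{$\Phi(B)>48K$}\label{line:first}
\State $B\gets\Move(B,0)$.
\EndWhile
\While{$c_0(B)>\tau$}\Comment{one phase}
\State $G\gets c_0(B)-\tau$; \ $\mu\gets4K/G$.
\While{$c_0(B)>\tau$ \textbf{and} $\bigl(\Phi(B)>48K$ \textbf{or} $c_0(B)-\tau>G/2\bigr)$}
\State $B\gets\Move(B,\mu)$.
\EndWhile
\EndWhile
\State \Return $B$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}
\label{lem:local}
Let $\Phi$ be admissible with threshold $K$. Algorithm~\ref{alg:main} makes polynomially many moves and returns a common base with $c_0(B)\le\tau$ and $\Phi(B)\le55K$.
\end{lemma}

\begin{proof}
In the loop of line~\ref{line:first} we have $\Delta\ge\Phi(B)/48$. Each move thus multiplies $\Phi$ by at most $1-1/(48n)$. The initial potential has polynomial bit length, so this loop makes polynomially many moves. If the budget is met at this point, we are done.

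Consider a phase that starts with $\Phi(B)\le48K$, and let $\Psi(B):=\Phi(B)+\mu(c_0(B)-\tau)$. Initially $\Psi\le52K$. Every move of the phase starts with $c_0(B)>\tau$ and has $\Delta\ge K$. Indeed, either $\Phi(B)/24>2K$ or $\mu(c_0(B)-\tau)>2K$. So every move lowers $\Psi$ by at least $K/n$, and before every move we have $0<\Phi(B)\le\Psi(B)\le52K$. Consequently the phase makes at most $52n+1$ moves and ends with $\Phi(B)\le\frac{25}{24}\cdot52K<55K$.

If the budget is still violated, the phase ends with $\Phi(B)\le48K$ and with at most half of the previous excess. The excess is an integer and initially at most $2nW$. Hence there are $O(\log(2nW))$ phases.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:discrete}}

To keep all numbers rational, round the costs to $\bar c_i(e):=\lceil nc_i(e)\rceil/(2n)$. Then $c_i\le2\bar c_i$, $\bar c_i(e)\le1/2$ and $\bar c_i(B^*)\le1$. With $\theta$ from Theorem~\ref{thm:path}, define
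\[
\phi(x):=\Bigl(1+\frac\theta{2n}\Bigr)^{2nx},\qquad\Phi(S):=\sum_{i\in[k]}\phi\bigl(\bar c_i(S)\bigr).
\]
For $x\ge0$ we have $e^{\theta x/2}\le\phi(x)\le e^{\theta x}$. Let $\sigma(x):=(\phi(x)-1)/x$ for $x>0$, and let $\sigma(0):=0$. By convexity, $\sigma$ is nondecreasing and $\sigma(x)\le\phi'(x)\le\theta\phi(x)$.

We show that $\Phi$ is admissible with threshold $k$. Fix $B$ and put
\[
x_i:=\bar c_i(B),\qquad X_i:=\phi(x_i),\qquad g(e):=\sum_i\sigma(x_i)\,\bar c_i(e).
\]
Then $g(B)=\Phi(B)-k$ and $g(B\cap B^*)\le\sum_i\sigma(x_i)\le\theta\Phi(B)$. This proves (P1).

For (P2), give an arc with label $f$ the costs $\bar c_i(f)$, and give unlabeled arcs cost zero. Apply Theorem~\ref{thm:path} with the weights $X_i$. For the labels of the resulting path, put
\[
y_i:=\sum_{j=1}^h\bar c_i(f_j),\qquad p(f):=\sum_iX_i\,\sigma(y_i)\,\bar c_i(f).
\]
Then $\sum_jp(f_j)=\sum_iX_i(\phi(y_i)-1)\le\Phi(B)/24$. Given $R$ and $A$, let $r_i:=\bar c_i(R)\le x_i$ and $a_i:=\bar c_i(A)\le y_i$. Since $\sigma$ is nondecreasing,
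\begin{align*}
\phi(x_i-r_i+a_i)&=\phi(x_i-r_i)+\phi(x_i-r_i)\bigl(\phi(a_i)-1\bigr)\\
&\le X_i-r_i\,\sigma(x_i)+X_i\,a_i\,\sigma(y_i).
\end{align*}
Summing over $i$ gives~\eqref{eq:linear}.

Lemma~\ref{lem:local} now yields a feasible base with $\Phi(B)\le55k$. For every $i$, we conclude that $c_i(B)\le2\bar c_i(B)\le4\ln(55k)/\theta=O(\log^2k)$.\qed

\section{Semidefinite Uncertainty}
\label{sec:sdp}

In this section the loads are arbitrary positive semidefinite matrices.

\begin{theorem}
\label{thm:sdp}
For robust matroid intersection with $d\times d$ loads, a deterministic algorithm returns a common base $B$ with $c_0(B)\le\tau$ and $\lambda_{\max}(L(B))\le O(\log^4d)\cdot\opt$. It runs in time polynomial in the input size and $W$.
\end{theorem}

Both scalar ingredients must be replaced. Section~\ref{sec:sdp-path} constructs a weight update for Lemma~\ref{lem:search}, and Section~\ref{sec:sdp-mi} constructs an admissible potential. We use three standard facts.
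\begin{itemize}
\item If $0\prec Z\preceq Z'$, then $Z'^{-1}\preceq Z^{-1}$~\cite{Bha}.
\item If $Z,Z'\succ0$, then $(\frac12Z+\frac12Z')^{-1}\preceq\frac12Z^{-1}+\frac12Z'^{-1}$~\cite{Bha}.
\item If $M,C\succeq0$ and $q$ is a positive integer, then $\tr\bigl[(M^{1/2}CM^{1/2})^q\bigr]\le\tr(M^qC^q)$. This is the Lieb--Thirring inequality; see~\cite{Ara}.
\end{itemize}

\subsection{A Monotone Matrix Update}
\label{sec:sdp-path}

\begin{theorem}
\label{thm:sdp-path}
There is an integer $\alpha=O(\log^3d)$ for which the following holds. If a directed graph has an $s$-$t$ path of load at most $I$, then we can find in polynomial time an $s$-$t$ path $P$ with $L(P)\preceq\alpha I$.
\end{theorem}

\paragraph{Construction Intuition.}
In the scalar case, the logarithm of a weight records the load received so far. Up to constant factors, it counts how many of the thresholds $1,2,4,\dots$ the weight has passed. For matrices, we detect the threshold $2^j$ by the resolvent $2^j(Y+2^jI)^{-1}$, which can only decrease as $Y$ grows. We split an incoming load among the thresholds. For each share we add to $Y$ a positive semidefinite matrix, shaped so that the corresponding resolvent drops by that share.

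\paragraph{Update Construction.}
Take $Y_0:=I$, so that $T=d$ and $u\le1/48$. Let $J:=\lceil\log_2(2d)\rceil$ and $\kappa:=\eta/9$. Every $Y$ allowed by Definition~\ref{def:update} has its eigenvalues in $[1,2^J)$. Given $Y$ and $L$, define for $j=0,\dots,J-1$
\[
Z_j:=Y+2^jI,\qquad\Gamma:=\sum_{j=0}^{J-1}2^jZ_j^{-2},\qquad F_j:=2^jZ_j^{-2}\Gamma^{-1},\qquad D_j:=\kappa2^{-j}Z_jF_jLF_jZ_j .
\]
The matrices $Z_j$, $\Gamma$ and $F_j$ are functions of $Y$, so they are symmetric and commute. Moreover $\sum_jF_j=I$ and $D_j\succeq0$.

Let $\epsilon:=u/(4d^2)$. To obtain $U(Y,L)$, round each entry of $Y+\sum_jD_j$ down to a multiple of $\epsilon$, and add $d\epsilon I$. The rounding error has spectral norm at most $d\epsilon$. Hence
\begin{equation}
\label{eq:dominate}
U(Y,L)\succeq Y+\sum_jD_j .
\end{equation}

\begin{lemma}
\label{lem:matrix}
$U$ is a weight update. Moreover, the matrix $\Omega(Y):=\sum_{j=0}^{J-1}2^j(Y+2^jI)^{-1}$ satisfies
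\[
\Omega(Y)-\Omega\bigl(U(Y,L)\bigr)\succeq\frac\kappa{2J}\,L .
\]
\end{lemma}

\begin{proof}
Let $\lambda$ be an eigenvalue of $Y$, and choose $j$ such that $x:=\lambda/2^j$ lies in $[1,2)$. Then
\[
\frac{2^j}{(\lambda+2^j)^2}=\frac1\lambda\cdot\frac x{(1+x)^2}\ge\frac2{9\lambda}.
\]
Thus $\Gamma^{-1}\preceq\frac92Y$. Since $\sum_j2^{-j}Z_j^2F_j^2=\Gamma^{-1}$, we get
\[
\sum_j\tr D_j=\kappa\ip{\Gamma^{-1}}L\le\frac\eta2\ip YL\le\frac u2 .
\]
The term $d\epsilon I$ adds $u/4$ to the trace, and rounding down adds nothing. The entries of the output are bounded multiples of $\epsilon$, so bit lengths stay polynomial. Together with~\eqref{eq:dominate}, this shows that $U$ is a weight update.

For the second claim, note that $D_j\preceq I\preceq Z_j$. So $E_j:=Z_j^{-1/2}D_jZ_j^{-1/2}$ has its eigenvalues in $[0,1]$, where $1-(1+x)^{-1}\ge x/2$. By~\eqref{eq:dominate}, the $j$-th term of $\Omega$ drops by at least
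\begin{align*}
2^j\bigl(Z_j^{-1}-(Z_j+D_j)^{-1}\bigr)
&=2^jZ_j^{-1/2}\bigl(I-(I+E_j)^{-1}\bigr)Z_j^{-1/2}\\
&\succeq2^{j-1}Z_j^{-1}D_jZ_j^{-1}=\frac\kappa2F_jLF_j .
\end{align*}
Finally, for every vector $v$, the Cauchy--Schwarz inequality gives
\[
v^\top Lv=\Bigl\|\sum_jL^{1/2}F_jv\Bigr\|^2\le J\sum_jv^\top F_jLF_jv .
\]
Hence $\sum_jF_jLF_j\succeq L/J$, and the claim follows by summing over $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sdp-path}]
Apply Lemma~\ref{lem:search} with this update, and sum Lemma~\ref{lem:matrix} over the pieces of the walk. Since $0\preceq\Omega\preceq JI$, we obtain
\[
L(P)\preceq\frac{2J}\kappa\bigl(\Omega(Y_0)-\Omega(Y_h)\bigr)\preceq\frac{2J^2}\kappa I .
\]
So $\alpha:=3600\Lambda J^2=O(\log^3d)$ suffices. Removing cycles only decreases the load.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sdp}}
\label{sec:sdp-mi}

Let $q:=\lceil\log_2d\rceil$ and $\beta:=1/(48q\alpha)$. Define
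\[
\Phi(S):=\tr\bigl[(I+\beta L(S))^q\bigr],\qquad K:=2^qd\le4^q .
\]
We show that $\Phi$ is admissible with threshold $K$. Fix $B$, let $M:=I+\beta L(B)$, and put
\[
g(e):=\frac\beta3\ip{M^{q-1}}{L_e},\qquad p(f):=2q\beta\ip{M^{q-1}}{L_f}.
\]
Since $M\succeq I$, we have $\tr M^{q-1}\le\Phi(B)$.

\paragraph{Property (P1).}
Each eigenvalue $\lambda$ of $M$ satisfies $\lambda^{q-1}\le\lambda^q/2+2^{q-1}$. Therefore
\[
g(B)=\frac{\Phi(B)-\tr M^{q-1}}3\in\Bigl[\frac{\Phi(B)-K}6,\ \Phi(B)\Bigr].
\]
Also $g(B\cap B^*)\le\beta\Phi(B)/3\le\Phi(B)/24$. Subtracting gives (P1).

\paragraph{Property (P2).}
Give an arc with label $f$ the load $L_f$, and give unlabeled arcs load zero. Theorem~\ref{thm:sdp-path} returns a path with $\sum_jL_{f_j}\preceq\alpha I$. Hence $\sum_jp(f_j)\le2q\beta\alpha\,\Phi(B)=\Phi(B)/24$.

Given $R$ and $A$, let
\[
E_+:=\beta M^{-1/2}L(A)M^{-1/2},\qquad E_-:=\beta M^{-1/2}L(R)M^{-1/2}.
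\]
Then $0\preceq E_+\preceq I/(48q)$ and $0\preceq E_-\preceq I$. Put $C:=I+E_+-E_-\succeq0$. We have
\[
I+\beta L\bigl((B\setminus R)\cup A\bigr)=M^{1/2}CM^{1/2}.
\]
For $x\in[-1,1/q)$ we have $(1+x)^q\le e^{qx}\le(1-qx)^{-1}$. We apply this to the eigenvalues of $E_+-E_-$ and then use convexity of the matrix inverse:
\begin{align*}
C^q&\preceq(I-qE_++qE_-)^{-1}\\
&\preceq\tfrac12(I-2qE_+)^{-1}+\tfrac12(I+2qE_-)^{-1}
\preceq I+2qE_+-\tfrac13E_- .
\end{align*}
The last step uses $(1-y)^{-1}\le1+2y$ on $[0,\frac12]$ and $(1+2qx)^{-1}\le1-\frac23x$ on $[0,1]$. The Lieb--Thirring inequality now gives
\begin{align*}
\Phi\bigl((B\setminus R)\cup A\bigr)&\le\tr(M^qC^q)
\le\tr M^q+2q\ip{M^q}{E_+}-\tfrac13\ip{M^q}{E_-}\\
&=\Phi(B)+p(A)-g(R),
\end{align*}
which is~\eqref{eq:linear}. The square roots occur only in the analysis. The algorithm computes with rational matrices.

By Lemma~\ref{lem:local}, we obtain a feasible base with $\Phi(B)\le55\cdot4^q$. Thus $\lambda_{\max}(I+\beta L(B))\le220$, and $\lambda_{\max}(L(B))\le220/\beta=O(\log^4d)$.\qed

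\section{Hardness for Matroid Parity}
\label{sec:parity}

Matroid parity is the usual common generalization of matroid intersection and non-bipartite matching. The ground set of a matroid is partitioned into pairs, and a \emph{parity base} is a base that is a union of pairs. With only an independence oracle, the nominal problem is already intractable~\cite{JK82,Lov81}. We therefore grant the algorithm a \emph{nominal oracle} as well, which returns a parity base of minimum weight for any weights on the pairs. One call gives a $k$-approximation for the robust problem. We show that this cannot be improved by more than a constant factor.

\begin{theorem}
\label{thm:parity}
Let $k\ge22$. Consider robust matroid parity with $k^2$ pairs and $k$ scenarios with $\{0,1\}$ costs. Any randomized algorithm that achieves a ratio below $\lfloor k/11\rfloor$ with probability at least $1/2$ makes, in the worst case, at least $2^{k-1}-1$ queries to the two oracles.
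\end{theorem}

\begin{proof}
Arrange the pairs as the cells of a $k\times k$ array. Scenario $i$ charges $1$ for each pair in column $i$ and $0$ for the others.

We use the construction of~\cite{JK82,Lov81}. Let $\mathcal F$ be a family of sets of $k$ pairs. Declare a set of elements independent if it has at most $2k$ elements and is not the union of $k$ pairs that form a set outside $\mathcal F$. A set of $2k-1$ elements has at most one dependent one-element extension. The augmentation axiom follows, so this is a matroid. Its parity bases are exactly the members of $\mathcal F$.

Put $m:=\lfloor k/11\rfloor\ge2$. Let $\mathcal F_0$ consist of the sets that have one cell in each row and at least $m$ cells in some column. For a uniformly random permutation $\rho$, let $S_\rho$ be its set of cells, and let $\mathcal F_\rho:=\mathcal F_0\cup\{S_\rho\}$. Then $S_\rho$ has robust cost $1$, while every other parity base has robust cost at least $m$. The nominal oracle breaks ties by a fixed order on $\mathcal F_0$ and places $S_\rho$ last.

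We claim that any fixed query distinguishes $\mathcal F_\rho$ from $\mathcal F_0$ with probability at most $2^{-k}$. For an independence query, the probability is at most $1/k!\le2^{-k}$.

For a nominal query, subtract from each row its smallest weight. This does not change the answer. Let $\zeta\ge0$ be the least number such that some column has $m$ weights at most $\zeta$. Taking these $m$ cells and a zero cell in every other row gives a member of $\mathcal F_0$ of weight at most $m\zeta$. Call a cell \emph{small} if its weight is less than $\zeta$. Each column has fewer than $m$ small cells. The answer changes only if $S_\rho$ has weight less than $m\zeta$, and then $S_\rho$ contains at least $k-m$ small cells. For a given set of $k-m$ columns, at most $m^{k-m}\,m!\le m^k$ permutations use small cells in all of them. So the probability is at most
\[
\frac{2^km^k}{k!}\le\Bigl(\frac{2em}k\Bigr)^k\le2^{-k}.
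\]

Now fix the random choices of an algorithm that makes at most $Q$ queries, and run it on $\mathcal F_0$. Its run on $\mathcal F_\rho$ is identical unless one of these queries distinguishes the two instances. The output of the run on $\mathcal F_0$ equals $S_\rho$ with probability at most $1/k!$. Hence the algorithm finds $S_\rho$ with probability at most $(Q+1)2^{-k}$, which proves the theorem.
\end{proof}

\section{Conclusion}

We gave deterministic polynomial-time algorithms for robust matroid intersection, with ratio $O(\log^2k)$ for $k$ scenarios and $O(\log^4d)$ for $d\times d$ semidefinite loads. Both respect a budget on a polynomially bounded nominal cost. We also showed that no comparable result holds for matroid parity, even with an oracle for the nominal problem.

The main question we leave open is whether robust perfect matching in non-bipartite graphs has a polylogarithmic approximation in polynomial time. Lemma~\ref{lem:move} does not carry over, because a negative closed alternating walk need not contain an improving alternating cycle. By Theorem~\ref{thm:parity}, a solution must use more than the matroid parity structure and a nominal algorithm. It would also be interesting to reduce the semidefinite ratio to $O(\log^2d)$, and to meet a budget given in binary exactly.

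\begin{thebibliography}{99}

\bibitem{Ara} H.~Araki. On an inequality of Lieb and Thirring. \emph{Letters in Mathematical Physics}, 19, 1990.

\bibitem{AAFPW} J.~Aspnes, Y.~Azar, A.~Fiat, S.~Plotkin, and O.~Waarts. On-line routing of virtual circuits with applications to load balancing and machine scheduling. \emph{Journal of the ACM}, 44(3), 1997.

\bibitem{BLR} E.~Bamas, S.~Li, and L.~Rohwedder. Randomized rounding over dynamic programs. arXiv:2511.03490, 2025.

\bibitem{BSS} J.~Batson, D.~Spielman, and N.~Srivastava. Twice-Ramanujan sparsifiers. \emph{SIAM Journal on Computing}, 41(6), 2012.

\bibitem{BN} A.~Belgi and Z.~Nutov. Group Steiner tree and directed submodular orienteering. arXiv:2612.31745, 2026.

\bibitem{Bha} R.~Bhatia. \emph{Matrix Analysis}. Springer, 1997.

\bibitem{CMM} C.~Carlson, Y.~Makarychev, and R.~Mosenzon. Hardness of approximation for shortest path with vector costs. In \emph{SODA}, 2026. arXiv:2510.21058.

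\bibitem{CP05} C.~Chekuri and M.~P\'al. A recursive greedy algorithm for walks in directed graphs. In \emph{FOCS}, 2005.

\bibitem{CRSVZ} C.~Chekuri, L.~Rohwedder, N.~Singer, J.~Vondr\'ak, and R.~Zenklusen. Submodular maximization over bipartite perfect matchings and matroid intersection bases. arXiv:2609.21696, 2026.

\bibitem{CVZ10} C.~Chekuri, J.~Vondr\'ak, and R.~Zenklusen. Dependent randomized rounding via exchange properties of combinatorial structures. In \emph{FOCS}, 2010.

\bibitem{CVZ11} C.~Chekuri, J.~Vondr\'ak, and R.~Zenklusen. Multi-budgeted matchings and matroid intersection via dependent rounding. In \emph{SODA}, 2011.

\bibitem{HY} M.~Hajiaghayi and C.~Yun. Tight approximation bounds for group Steiner tree and directed Steiner tree. arXiv:2612.22610, 2026.

\bibitem{HO14} N.~Harvey and N.~Olver. Pipage rounding, pessimistic estimators and matrix concentration. In \emph{SODA}, 2014.

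\bibitem{JK82} P.~Jensen and B.~Korte. Complexity of matroid property algorithms. \emph{SIAM Journal on Computing}, 11(1), 1982.

\bibitem{KZ18} A.~Kasperski and P.~Zieli\'nski. Approximating the shortest path problem with scenarios. arXiv:1806.08936.

\bibitem{LXZ} S.~Li, C.~Xu, and R.~Zhang. Polylogarithmic approximation for robust $s$-$t$ path. arXiv:2305.16439, 2023.

\bibitem{Lov81} L.~Lov\'asz. The matroid matching problem. In \emph{Algebraic Methods in Graph Theory}, North-Holland, 1981.

\bibitem{MOT} Y.~Makarychev, M.~Ovsiankin, and E.~Tani. Approximation algorithms for $\ell_p$-shortest path and $\ell_p$-group Steiner tree. arXiv:2404.17669, 2024.

\bibitem{Roh} L.~Rohwedder. Approximating submodular orienteering via rooted subgraph decomposition. arXiv:2611.03212, 2026.

\bibitem{Sch} A.~Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.

\bibitem{TV} M.~Taziki and A.~Vakilian. Approximation algorithms for multi-criteria network design problems. arXiv:2611.04742, 2026.

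\end{thebibliography}

\end{document}
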